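# Enochs' conjecture, the small object argument, and measurable cardinals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Enochs' conjecture says that every covering class of modules is closed under direct limits. We prove it in ZFC for every class produced by the small object argument in a locally presentable additive category. This includes Add(M) for every module M, all deconstructible classes, and the left classes of all cotorsion pairs of modules generated by a set. Assuming a proper class of measurable cardinals, we prove it for every class of modules closed under extensions or under products, hence for all cotorsion pairs. For product-closed classes, the conjecture is equivalent to this large cardinal axiom.

## 1. Introduction

Let $\mathcal C$ be an isomorphism-closed class of objects of an additive category. A morphism $p:X\to N$ with $X\in\mathcal C$ is a *precover* if every morphism from an object of $\mathcal C$ to $N$ factors through $p$. It is a *cover* if, in addition, every endomorphism $f$ of $X$ with $pf=p$ is invertible. The class is *(pre)covering* if every object has a (pre)cover.

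Enochs [E] proved that a precovering class of modules closed under direct limits is covering. Positselski and Rosický [PR, Theorem 2.7] proved the same in every locally presentable category. The converse for modules is *Enochs' conjecture* [GT, §5.4]. For projective modules, it is part of Bass' Theorem P [Ba].

### Previous results

- Angeleri Hügel, Šaroch and Trlifaj [AST] proved the conjecture for the left class of a cotorsion pair whose right class is closed under direct limits.
- Let $\operatorname{Add}(M)$ be the class of summands of direct sums of copies of $M$. Special cases were settled using contramodules in [BP, BPS]. Šaroch [S] proved the conjecture for $\operatorname{Add}(M)$ when $M$ is a direct sum of $\aleph_n$-generated modules, for a fixed finite $n$. He proved it for all $M$ under a hypothesis on non-reflecting stationary sets (see also [CP]), and left open whether ZFC suffices.
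- Bazzoni and Šaroch [BS] proved it for the class of modules filtered by a set $\mathcal S$ of $\aleph_n$-presented modules. For arbitrary sets $\mathcal S$ they also needed non-reflecting stationary sets. The hypotheses in [S] and [BS] hold under $V=L$ and fail if there is a strongly compact cardinal.
- Zhang [Z] constructed a counterexample to the unrestricted conjecture, assuming that there are no measurable cardinals.

### New results

Let $I$ be a set of morphisms in a locally presentable category. An object is *$I$-cofibrant* if it is a retract of an object obtained from the initial object by a transfinite composition of pushouts of morphisms in $I$.

**Theorem A (ZFC).** *Let $\mathcal K$ be a locally presentable additive category, $I$ a set of morphisms, and $\mathcal C$ the class of $I$-cofibrant objects. The following are equivalent.*

1. *$\mathcal C$ is covering.*
2. *Every directed colimit of objects of $\mathcal C$ has a $\mathcal C$-cover.*
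3. *$\mathcal C$ is closed under directed colimits.*

This removes both the size restrictions and the set-theoretic hypotheses from the results of [S] and [BS] quoted above. In particular, $\operatorname{Add}(M)$ is covering if and only if $M$ has a perfect decomposition. Directed colimits need not be exact in $\mathcal K$, so the theorem also applies to the contramodule categories of [PR]. Section 4 gives these consequences.

The next theorem does not require the class to be generated by a set.

**Theorem B.** *Assume that there is a proper class of measurable cardinals. Let $\mathcal C$ be a covering class of modules over any ring. If $\mathcal C$ is closed under pure extensions or under direct products, then it is closed under direct limits.*

Thus, under this assumption, the conjecture holds for every extension-closed class, including both classes of every cotorsion pair. The assumption in Theorem B is optimal.

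**Theorem C.** *The following are equivalent in ZFC.*

1. *There is a proper class of measurable cardinals.*
2. *Over every ring, every covering class closed under pure extensions or under products is closed under direct limits.*
3. *Over every ring, every covering class closed under products is closed under direct limits of countable chains.*

We do not decide whether large cardinals imply the conjecture for all covering classes. Nor do we decide whether the extension-closed case alone is provable in ZFC.

The proof of Theorem A uses the tree construction of Eklof and Shelah [ES], which also appears in [S, BS]. Those papers make the tree sufficiently close to free, and this is where their set-theoretic restrictions arise. We instead take a cover of the full tree and then choose a branch adapted to the cover. For Theorem B, we combine minimality of covers with ultrafilter limits to obtain a weak form of pure-injectivity for kernels of covers.

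## 2. Preliminaries

In this section the category is locally presentable and additive.

A morphism $r:A\to B$ is *radical* if $1_A-sr$ is invertible for every $s:B\to A$. We use the standard facts that radical morphisms form a two-sided ideal, and that $1_A-sr$ is invertible if and only if $1_B-rs$ is. The sum of an automorphism and a radical endomorphism is an automorphism.

**Lemma 2.1.** *Let $p:X\to N$ be a cover, with kernel $k:K\to X$. Then $k$ is radical, and hence so is every morphism factoring through $k$. If $p$ is a split epimorphism, it is an isomorphism.*

*Proof.* For $s:X\to K$ we have $p(1-ks)=p$, so $1-ks$ is invertible. If $pt=1$, then $p(tp)=p$, so the idempotent $tp$ is invertible and equals $1$. ∎

It follows that a covering class is closed under summands and coproducts, because the cover of such an object splits.

**Lemma 2.2.** *Let $p:X\to N$ have kernel $K$, and let $\varphi:P\to B$. Suppose that every morphism $B\to N$ lifts through $p$, and that every morphism $P\to K$ factors through $\varphi$. Then $\varphi$ has the left lifting property with respect to $p$.*

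*Proof.* Suppose $pa=b\varphi$, and choose $b_0:B\to X$ with $pb_0=b$. Then $a-b_0\varphi$ factors through $K$. It therefore equals $b_1\varphi$ for some $b_1:B\to X$ with $pb_1=0$. The required diagonal is $b_0+b_1$. ∎

A *continuous chain over $B$* consists of a limit ordinal $\nu$, a chain $(P_\alpha)_{\alpha\le\nu}$, and compatible morphisms $\varphi_\alpha:P_\alpha\to B$. We require that $P_0=0$ and that $P_\alpha=\operatorname{colim}_{\beta<\alpha}P_\beta$ for limit $\alpha$.

**Lemma 2.3.** *Let $\mathcal G$ be an isomorphism-closed class of morphisms with codomain $B$ that contains the split monomorphisms. Suppose that, for every continuous chain over $B$,*
$$\varphi_\alpha\in\mathcal G\text{ for all }\alpha<\nu\quad\Longrightarrow\quad\varphi_\nu\in\mathcal G.$$

*(a) The class $\mathcal G$ is closed under directed colimits of objects over $B$.*

*(b) If $B=\bigoplus_i C_i$ for a directed system $(C_i,f_{ji})$, then $\operatorname{colim}C_i$ is the cokernel of a morphism in $\mathcal G$.*

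*Proof.* (a) Use induction on the size of the directed index set. A finite directed set has a greatest element. An infinite one is the union of a continuous increasing chain of directed subsets of smaller cardinality [AR, Lemma 1.6]. The colimits over these subsets, preceded by $0$, form a continuous chain over $B$.

(b) For a finite set $F$ of indices with greatest element $m$, let $P_F$ be the kernel of the split epimorphism $(f_{mi}):\bigoplus_{i\in F}C_i\to C_m$. The $P_F$ form a directed system of summands of $B$. A morphism out of $B$ vanishes on all of them exactly when its components form a cocone on $(C_i)$. Hence $\operatorname{colim}C_i$ is the cokernel of $\operatorname{colim}_F P_F\to B$, which lies in $\mathcal G$ by (a). ∎

## 3. Proof of Theorem A

Call a morphism a *trivial fibration* if it has the right lifting property with respect to $I$. Call it a *cofibration* if it has the left lifting property with respect to all trivial fibrations.

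By the small object argument [Be, Proposition 1.3], every morphism factors as a cofibration followed by a trivial fibration, and $C\in\mathcal C$ if and only if $0\to C$ is a cofibration. Cofibrations are closed under pushouts, coproducts, transfinite compositions and retracts. A trivial fibration with domain in $\mathcal C$ is a precover, so $\mathcal C$ is precovering.

Call $K$ *$I$-injective* if $K\to0$ is a trivial fibration. Kernels of trivial fibrations are $I$-injective. Lemma 2.2 therefore gives the following criterion.

> $(*)$ If $B\in\mathcal C$, then $\varphi:P\to B$ is a cofibration if and only if every morphism from $P$ to an $I$-injective object factors through $\varphi$.

**Proposition 3.1.** *Assume condition (2) of Theorem A. Let $B\in\mathcal C$, and let $(\varphi_\alpha:P_\alpha\to B)_{\alpha\le\nu}$ be a continuous chain over $B$. If $\varphi_\alpha$ is a cofibration for every $\alpha<\nu$, then so is $\varphi_\nu$.*

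*Proof.* Write $P=P_\nu$ and $\varphi=\varphi_\nu$. Choose a regular cardinal $\theta>\nu$ such that $B$, and all domains and codomains of morphisms in $I$, are $\theta$-presentable.

**Step 1. The tree.** A *branch* is a function $\nu\to\theta$. For a set $S$ of branches, let $T(S)$ be the universal object equipped with morphisms $t_\zeta:B\to T(S)$, for $\zeta\in S$, such that
$$t_\zeta\varphi_\alpha=t_{\zeta'}\varphi_\alpha\quad\text{whenever }\alpha<\nu\text{ and }\zeta|\alpha=\zeta'|\alpha.\tag{1}$$
It is the cokernel of a morphism into $B^{(S)}$. Each relation involves only two branches, so $S\mapsto T(S)$ takes directed unions to directed colimits.

We claim that $T(S)\in\mathcal C$ for finite $S$. For a singleton, $T(S)=B$. Now let $S$ be finite and nonempty, and let $\zeta\notin S$. Choose $\zeta'\in S$ having the longest common initial segment with $\zeta$, say of length $\alpha<\nu$. The relations between $\zeta$ and the members of $S$ all follow from $t_\zeta\varphi_\alpha=t_{\zeta'}\varphi_\alpha$ and the relations within $S$. Thus $T(S)\to T(S\cup\{\zeta\})$ is a pushout of the cofibration $\varphi_\alpha$. The claim follows by induction.

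For $\xi\le\theta$, let $S_\xi$ be the set of functions $\nu\to\xi$. Put $T_\xi=T(S_\xi)$ and $T=T_\theta$. By the claim, $T$ is a directed colimit of objects of $\mathcal C$, so it has a cover
$$p:Y\to T.$$
By regularity of $\theta$, we also have $T=\operatorname{colim}_{\xi<\theta}T_\xi$.

**Step 2. A filtered precover.** We construct a continuous chain $(Z_\xi)_{\xi\le\theta}$ with compatible morphisms $z_\xi:Z_\xi\to T_\xi$. Start with $Z_0=0$ and take colimits at limit stages. At a successor stage, factor $Z_\xi\to T_\xi\to T_{\xi+1}$ as a cofibration $Z_\xi\to Z_{\xi+1}$ followed by a trivial fibration $z_{\xi+1}$.

Put $Z=Z_\theta$ and $z=z_\theta$. Each morphism $j_\xi:Z_\xi\to Z$ is a cofibration, and in particular $Z\in\mathcal C$. By the choice of $\theta$, every commutative square from a morphism in $I$ to $z$ factors through some $z_{\xi+1}$. Hence $z$ is a trivial fibration.

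Both $p$ and $z$ are precovers, so there are morphisms $i:Y\to Z$ and $r:Z\to Y$ with $zi=p$ and $pr=z$. Since $p$ is a cover, $ri$ is invertible. Thus $p$ is a retract of $z$, and is itself a trivial fibration.

**Step 3. Choice of a branch.** We construct a strictly increasing continuous sequence $(\xi_\alpha)_{\alpha\le\nu}$ in $\theta$, which defines a branch $\eta$ by $\eta(\alpha)=\xi_\alpha$. At the same time we construct compatible morphisms $\delta_\alpha:P_\alpha\to Y$ such that
$$p\delta_\alpha=t_\zeta\varphi_\alpha\quad\text{for every branch }\zeta\text{ extending }\eta|\alpha.\tag{2}$$

Start with $\xi_0=0$ and $\delta_0=0$. Suppose that $(\xi_\beta)_{\beta\le\alpha}$ and $\delta_\alpha$ are given. Choose a branch $\zeta_\alpha$ extending $(\xi_\beta)_{\beta\le\alpha}$. By (2) and the lifting property of $\varphi_\alpha$ against $p$, there is $b_\alpha:B\to Y$ with
$$b_\alpha\varphi_\alpha=\delta_\alpha,\qquad pb_\alpha=t_{\zeta_\alpha}.$$
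Put $\delta_{\alpha+1}=b_\alpha\varphi_{\alpha+1}$. It satisfies (2) because of (1). Since $B$ is $\theta$-presentable, we can choose $\xi_{\alpha+1}$ with $\xi_\alpha<\xi_{\alpha+1}<\theta$ such that
$$ib_\alpha\text{ factors through }j_{\xi_{\alpha+1}}.\tag{3}$$

At limit stages take suprema and colimits. This preserves (2), and the suprema stay below $\theta$. Finally put $\delta=\delta_\nu$, so that $p\delta=t_\eta\varphi$.

**Step 4. Every $g:P\to K$ with $K$ $I$-injective factors through $\delta$.** Let $g_\alpha$ be the composite $P_\alpha\to P\to K$. We construct $e_\alpha:Z\to K$, for $\alpha\le\nu$, such that
$$e_\alpha i\delta_\alpha=g_\alpha,\qquad e_\alpha j_{\xi_\beta}=e_\beta j_{\xi_\beta}\quad(\beta<\alpha).\tag{4}$$

Put $e_0=0$. Given $e_\alpha$, use the cofibration $\varphi_{\alpha+1}$ to choose $h:B\to K$ with $h\varphi_{\alpha+1}=g_{\alpha+1}$. The morphism $d=h-e_\alpha ib_\alpha$ satisfies $d\varphi_\alpha=0$. Define $\pi:T\to K$ by
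$$\pi t_\zeta=\begin{cases}d&\text{if }\zeta\text{ extends }\eta|(\alpha+1),\\0&\text{otherwise.}\end{cases}$$
This respects (1). Indeed, if $\zeta|\beta=\zeta'|\beta$ and exactly one of the two branches extends $\eta|(\alpha+1)$, then $\beta\le\alpha$, so $d\varphi_\beta=0$.

No branch in $S_{\xi_\alpha}$ takes the value $\eta(\alpha)=\xi_\alpha$. Hence $\pi$ vanishes on $T_{\xi_\alpha}$, and so $\pi zj_{\xi_\alpha}=0$. Put $e_{\alpha+1}=e_\alpha+\pi z$. The second condition in (4) then holds. The first follows by composing
$$e_{\alpha+1}ib_\alpha=e_\alpha ib_\alpha+\pi t_{\zeta_\alpha}=h$$
with $\varphi_{\alpha+1}$.

For limit $\alpha$, the morphisms $e_\beta j_{\xi_\beta}$, for $\beta<\alpha$, induce a morphism $Z_{\xi_\alpha}\to K$. Extend it along the cofibration $j_{\xi_\alpha}$ to obtain $e_\alpha$. By (3), for every $\beta<\alpha$ we have
$$e_\alpha i\delta_{\beta+1}=e_{\beta+1}i\delta_{\beta+1}=g_{\beta+1}.$$
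Hence $e_\alpha i\delta_\alpha=g_\alpha$. At $\alpha=\nu$ we obtain $g=(e_\nu i)\delta$.

**Step 5. Minimality.** Lift $t_\eta$ to $t:B\to Y$. Let $k:K_0\to Y$ be the kernel of $p$; the object $K_0$ is $I$-injective. Since $p(\delta-t\varphi)=0$, Step 4 gives $e:Y\to K_0$ with
$$\delta-t\varphi=ke\delta.$$
Because $p$ is a cover, $1-ke$ is invertible. Therefore
$$\delta=(1-ke)^{-1}t\varphi.$$
By Step 4 again, every morphism from $P$ to an $I$-injective object factors through $\varphi$. By $(*)$, $\varphi$ is a cofibration. ∎

*Proof of Theorem A.* The implication (1)⇒(2) is trivial. Since $\mathcal C$ is precovering, (3)⇒(1) is [PR, Theorem 2.7].

Assume (2). Let $(C_i)$ be a directed system in $\mathcal C$, and put $B=\bigoplus_iC_i\in\mathcal C$. By $(*)$ and Proposition 3.1, the cofibrations with codomain $B$ satisfy the hypotheses of Lemma 2.3. So $\operatorname{colim}C_i$ is the cokernel of a cofibration. The morphism $0\to\operatorname{colim}C_i$ is a pushout of that cofibration, and (3) follows. ∎

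## 4. Consequences in ZFC

A submodule $\bigoplus_jN_j$ of $B$ is a *local direct summand* if all its finite subsums are summands of $B$. A module $M$ *has a perfect decomposition* if every local direct summand of a module in $\operatorname{Add}(M)$ is a summand [AS, S]. Such a module is a direct sum of modules with local endomorphism rings.

**Corollary 4.1.** *For every module $M$, the following are equivalent.*

1. *$M$ has a perfect decomposition.*
2. *$\operatorname{Add}(M)$ is closed under direct limits.*
3. *$\operatorname{Add}(M)$ is covering.*
4. *Every direct limit of modules in $\operatorname{Add}(M)$ has an $\operatorname{Add}(M)$-cover.*
5. *The ring $\operatorname{End}(M^{(\kappa)})$ is semiregular for every cardinal $\kappa$.*

*Proof.* The implications (1)⇒(2)⇒(3)⇒(4) and (1)⇒(5)⇒(3) are known in ZFC; see the proof of [S, Corollary 2.3].

Assume (4), and take $I=\{0\to M\}$. The cofibrant objects are those in $\operatorname{Add}(M)$, and every module is $I$-injective. By $(*)$, the cofibrations into $B\in\operatorname{Add}(M)$ are exactly the split monomorphisms. Proposition 3.1 and Lemma 2.3(a) show that every directed union of summands of $B$ is a summand. This gives (1). ∎

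For a set $\mathcal S$ of objects in a cocomplete abelian category, let $\operatorname{filt}(\mathcal S)$ be the class of their transfinitely iterated extensions. These are the objects obtained from $0$ by transfinite compositions of monomorphisms with cokernels in $\mathcal S$. Classes of this form are called *deconstructible*.

**Corollary 4.2.** *In a locally presentable abelian category, each of the following classes is covering if and only if it is closed under directed colimits:*

*(a) any deconstructible class;*

*(b) the left class $\mathcal F$ of a cotorsion pair generated by a set, provided that every object is a quotient of an object of $\mathcal F$;*

*(c) the class of projective objects, provided that there are enough projectives.*

*Proof.* (a) By [PR, Lemma 3.4], there is a set $I$ of monomorphisms with cokernels in $\mathcal S$ whose pushouts are exactly all such monomorphisms. The $I$-cofibrant objects are therefore the summands of objects of $\operatorname{filt}(\mathcal S)$. Being covering and being closed under directed colimits each imply closure under summands. So Theorem A applies in both directions.

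(b) Enlarge the generating set $\mathcal S$ within $\mathcal F$ so that every object is a quotient of a coproduct of its members. By [PR, Theorem 4.8(a),(d)], $\mathcal F$ then consists of the summands of objects of $\operatorname{filt}(\mathcal S)$. These are the cofibrant objects in (a).

(c) There is a projective generator $G$. Take $I=\{0\to G\}$. ∎

The proviso in (b) is automatic for modules and contramodules. For example, over any ring, the modules of projective dimension at most $n$ form the left class of a cotorsion pair generated by a set [GT, Chapter 8]. They are therefore covering exactly when they are closed under direct limits.

Part (c) extends the corresponding equivalence for rings [Ba], and for contramodules over topological rings [PS], to all locally presentable abelian categories with enough projectives.

## 5. Proof of Theorem B

Throughout this section, $\mathcal C$ is a covering class of modules, and there is a proper class of measurable cardinals. A *cover kernel* is the kernel of a $\mathcal C$-cover.

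The following lemma holds for any such $\mathcal C$. It is the only place in the proof where large cardinals are used.

**Lemma 5.1.** *Let $K$ be a cover kernel, $q:Q\to K$ a cover, and $\nu$ an ordinal. There exist a module $W$, a cover $w:V\to W$, and homomorphisms*
$$\varepsilon:Q^\nu\to W,\qquad \sigma:V\to Q,\qquad \iota_\alpha:Q\to V\quad(\alpha<\nu)$$
*such that $w\iota_\alpha$ is the restriction of $\varepsilon$ to the $\alpha$-th factor, and $\sigma\iota_\alpha$ is an automorphism of $Q$.*

*Proof.* Let $K\subseteq X$ be the kernel of a cover $p:X\to N$. We also regard $q$ as a map into $X$; as such, it is radical. Choose a measurable cardinal $\kappa$ greater than $|X|$, $|Q|$ and $\nu$.

Let $N^{<\kappa}\subseteq N^\kappa$ be the submodule of eventually zero sequences. Let $W\subseteq X^\kappa$ be its inverse image, and let $\rho:W\to N^{<\kappa}$ be the induced map. Its kernel is $K^\kappa$. Take covers
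$$y:Y\to N^{<\kappa},\qquad w:V\to W.$$

Lifting each coordinate of $y$ through $p$ gives $a=(a_i)_{i<\kappa}:Y\to W$ with $\rho a=y$. Choose $b:V\to Y$ with $yb=\rho w$. Then $w-ab$ takes values in $K^\kappa$. Since $V\in\mathcal C$, its $i$-th coordinate has the form $q\sigma_i$ for some $\sigma_i:V\to Q$.

For $A\subseteq\kappa$, let $\Delta_A:X\to X^\kappa$ send $x$ to the sequence equal to $x$ on $A$ and to zero elsewhere. For each unbounded $A$, choose $\delta_A:Q\to V$ with $w\delta_A=\Delta_Aq$.

*Claim. For every unbounded $A\subseteq\kappa$, there is $i<\kappa$ such that $\sigma_i\delta_A$ is an automorphism.*

Put $\psi=b\delta_A:Q\to Y$. We have $y\psi=\rho\Delta_Aq=0$, so $\psi$ is radical by Lemma 2.1.

Let $\mathcal U$ be a nonprincipal $\kappa$-complete ultrafilter on $A$. Since $|X|<\kappa$, for each $x\in Y$ the function $i\mapsto a_i(x)$ is constant on a set in $\mathcal U$. Call its value $u(x)$. This defines a homomorphism $u:Y\to X$. For each $x$, we have $pa_i(x)=0$ for all large $i$, so $u(Y)\subseteq K$. Hence $u=q\tilde u$ for some $\tilde u:Y\to Q$.

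Since $|Q|<\kappa$, completeness of $\mathcal U$ gives $i\in A$ with $a_i\psi=u\psi$. For this $i$,
$$q\sigma_i\delta_A=q-a_i\psi=q(1-\tilde u\psi).$$
The map $1-\tilde u\psi$ is invertible because $\psi$ is radical. Since $q$ is a cover, $\sigma_i\delta_A(1-\tilde u\psi)^{-1}$ is invertible too. This proves the claim.

As $\kappa$ is inaccessible, the binary tree of height $\kappa$ has $\kappa$ nodes. Its branches give $2^\kappa$ unbounded subsets of $\kappa$ with pairwise bounded intersections. More than $\kappa$ of these sets satisfy the claim with the same index $i$. Choose distinct such sets $A_\alpha$, for $\alpha<\nu$, and put $\sigma=\sigma_i$.

Choose $\gamma<\kappa$ such that the sets $A_\alpha\setminus\gamma$ are pairwise disjoint. Define $\varepsilon((x_\alpha)_\alpha)\in K^\kappa\subseteq W$ to equal $q(x_\alpha)$ on $A_\alpha\setminus\gamma$, and to vanish outside these sets.

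The set $A_\alpha\cap\gamma$ is bounded, so $\Delta_{A_\alpha\cap\gamma}$ maps all of $X$ into $W$. Lift it to $\delta'_\alpha:X\to V$, and put
$$\iota_\alpha=\delta_{A_\alpha}-\delta'_\alpha q.$$
Then $w\iota_\alpha=\Delta_{A_\alpha\setminus\gamma}\,q$, as required. Moreover, $\sigma\delta'_\alpha q$ is radical, because $q:Q\to X$ is. Hence $\sigma\iota_\alpha$ is an automorphism. ∎

Call a submodule $P$ of a module $B$ *good* if it is pure and every homomorphism from $P$ to a cover kernel extends to $B$. Summands are good. If $B\in\mathcal C$, then by Lemma 2.2 the inclusion of a good submodule has the left lifting property with respect to every cover.

Part (b) of the next lemma is the pure version of Wakamatsu's lemma.

**Lemma 5.2.** *(a) If $B\in\mathcal C$ and $P\subseteq B$ is good, then $B/P\in\mathcal C$.*

*(b) Suppose that $\mathcal C$ is closed under pure extensions. If $P$ is pure in an arbitrary module $B$ and $B/P\in\mathcal C$, then $P$ is good.*

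*Proof.* (a) Let $p:X\to B/P$ be a cover with kernel $K$. Lift the projection $B\to B/P$ to $s:B\to X$. Extend $s|_P:P\to K$ to $h:B\to K$. Then $s-h$ induces a section of $p$, so $p$ is an isomorphism.

(b) Let $p:X\to N$ be a cover with kernel $K$, and let $g:P\to K$. Form the pushout $E$ of $P\subseteq B$ along $P\to K\subseteq X$. It is a pure extension of $B/P$ by $X$, so $E\in\mathcal C$.

The map $E\to N$ given by $p$ on $X$ and by zero on $B$ lifts to $r:E\to X$. Since $p$ is a cover, $r|_X$ is invertible. Composing with its inverse, we may assume that $r|_X=1$. The composite $B\to E\to X$ then takes values in $K$ and extends $g$. ∎

**Proposition 5.3.** *Suppose that $\mathcal C$ is closed under pure extensions or under products. Let $B\in\mathcal C$, and let $(P_\alpha)_{\alpha\le\nu}$ be a continuous chain of submodules of $B$, with $P_0=0$ and $\nu$ a limit ordinal. If $P_\alpha$ is good for every $\alpha<\nu$, then $P=P_\nu$ is good.*

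*Proof.* The submodule $P$ is pure, being the union of a chain of pure submodules.

Let $K$ be a cover kernel and $g:P\to K$ a homomorphism. Take a cover $q:Q\to K$ and the data of Lemma 5.1. We first construct $d:B\to Q^\nu$ and $\tau:P\to V$ such that
$$w\tau=\varepsilon d|_P,\qquad q\sigma\tau=g.\tag{5}$$
The recursion is modelled on the classical proof that extendability of summation maps implies algebraic compactness [JL, Theorem 7.1].

We construct homomorphisms $d_\alpha:B\to Q$ vanishing on $P_\alpha$. Write $d_{<\alpha}:B\to Q^\nu$ for the map whose coordinates are $d_\beta$ for $\beta<\alpha$ and zero otherwise. We also construct compatible maps $\tau_\alpha:P_\alpha\to V$ such that
$$w\tau_\alpha=\varepsilon d_{<\alpha}|_{P_\alpha},\qquad q\sigma\tau_\alpha=g|_{P_\alpha}.\tag{6}$$

Start with $\tau_0=0$, and take unions at limit stages. This preserves (6), because $d_{<\alpha}$ and $d_{<\beta}$ agree on $P_\beta$ for $\beta<\alpha$.

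Suppose $\tau_\alpha$ is given. Since $P_\alpha$ is good, $\tau_\alpha$ extends to $\tau':B\to V$ with $w\tau'=\varepsilon d_{<\alpha}$. Since $P_{\alpha+1}$ is good, $g|_{P_{\alpha+1}}$ extends to $h:B\to K$. The map $h-q\sigma\tau'$ vanishes on $P_\alpha$, and $B/P_\alpha\in\mathcal C$ by Lemma 5.2(a). Hence
$$h-q\sigma\tau'=qc$$
for some $c:B\to Q$ vanishing on $P_\alpha$. Put
$$d_\alpha=(\sigma\iota_\alpha)^{-1}c,\qquad \tau_{\alpha+1}=(\tau'+\iota_\alpha d_\alpha)|_{P_{\alpha+1}}.$$
Then $\tau_{\alpha+1}$ extends $\tau_\alpha$ and satisfies (6). Taking $d=d_{<\nu}$ and $\tau=\tau_\nu$ gives (5).

**Case 1: $\mathcal C$ is closed under products.** Then $Q^\nu\in\mathcal C$, so $\varepsilon$ lifts to $m:Q^\nu\to V$. The restriction of $m$ to the $\alpha$-th factor differs from $\iota_\alpha$ by a map into $\ker w$, which is radical. We may therefore replace $\iota_\alpha$ by this restriction without affecting the conclusion of Lemma 5.1.

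With this choice, we can take $\tau'=md_{<\alpha}$ at every step of the recursion. We obtain $\tau=md|_P$, so $q\sigma md$ extends $g$. Since $K$ and $g$ were arbitrary, $P$ is good.

**Case 2: $\mathcal C$ is closed under pure extensions.** Let $p:X\to B/P$ be a cover with kernel $K$, and lift the projection to $s:B\to X$. Apply (5) to $g=s|_P:P\to K$. Lift $\varepsilon d$ to $t:B\to V$. Then $\tau-t|_P$ takes values in the cover kernel $K'=\ker w$.

The sequence
$$0\longrightarrow P\xrightarrow{\ x\mapsto(x,\,g(x))\ }B\oplus K\xrightarrow{\ (x,x')\mapsto s(x)-x'\ }X\longrightarrow0$$
is exact. It is pure, because its first map followed by the projection onto $B$ is the pure inclusion $P\subseteq B$. Since $X\in\mathcal C$, Lemma 5.2(b) gives $k_1:B\to K'$ and $k_2:K\to K'$ with
$$\tau-t|_P=k_1|_P+k_2g.$$

Applying $q\sigma$ and using (5), we get
$$(1-q\sigma k_2)\,g=q\sigma(t+k_1)|_P.$$
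The endomorphism $q\sigma k_2$ of $K$ factors through the radical inclusion $K'\subseteq V$. Hence $1-q\sigma k_2$ is invertible, and $g$ extends to a map $h:B\to K$.

Now $s-h$ induces a section of $p$, so $B/P\in\mathcal C$. By Lemma 5.2(b), $P$ is good. ∎

*Proof of Theorem B.* Let $(C_i)$ be a direct system in $\mathcal C$, and put $B=\bigoplus_iC_i\in\mathcal C$. By Proposition 5.3 and Lemma 2.3, $\varinjlim C_i\cong B/P$ for a good submodule $P$. It belongs to $\mathcal C$ by Lemma 5.2(a). ∎

## 6. Proof of Theorem C

Theorem B gives (1)⇒(2), and (2)⇒(3) is trivial. Suppose that (1) fails, and choose an infinite cardinal $\mu$ with no measurable cardinal above it. Then every $\mu^+$-complete ultrafilter is principal [J, Chapter 10].

We construct a counterexample to (3). The choice of ring, Lemma 6.1(a) for $\mu=\aleph_0$, and its use to prove minimality of covers are due to Zhang [Z]. We use a different class of morphisms in order to obtain closure under products.

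Let $k$ be a field, let $S$ be a vector space with basis $(e_\alpha)_{\alpha<\mu}$, and put $E=\operatorname{End}_k(S)$. Then $S$ is a left $E$-module, and $E\cong S^\mu$ as left $E$-modules.

**Lemma 6.1.** *(a) Every $E$-linear map $\phi:S^J\to S$ is a finite $k$-linear combination of coordinate projections.*

*(b) Every $E$-linear map $\phi:\prod_{j\in J}A_j\to S$ factors through the projection onto a finite subproduct.*

*Proof.* (a) Fix $0\ne v\in S$. For each linear functional $f$ on $S$, the map $x\mapsto f(x)v$ lies in $E$. Since $\phi$ commutes with these maps, there is a linear functional $m$ on $k^J$ with $\phi((c_jv)_j)=m(c)v$, and
$$f(\phi(x))=m\big((f(x_j))_j\big)\qquad(x\in S^J,\ f\in S^*).\tag{7}$$

Let $J_\alpha$, for $\alpha<\mu$, be disjoint subsets of $J$. Let $c^\alpha\in k^J$ be supported on $J_\alpha$, and let $c$ be the pointwise sum of the $c^\alpha$. Define $x_j=c^\alpha_je_\alpha$ for $j\in J_\alpha$, and $x_j=0$ elsewhere. By (7), the $\alpha$-th coordinate of $\phi(x)$ is $m(c^\alpha)$. So only finitely many $m(c^\alpha)$ are nonzero. Applying (7) with $f(e_\alpha)=1$ for all $\alpha$ gives $m(c)=\sum_\alpha m(c^\alpha)$.

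Let $\mathcal N$ be the ideal of sets $J'\subseteq J$ such that $m$ vanishes on $k^{J'}$. We have shown that $\mathcal N$ is closed under unions of $\mu$ sets, and that there is no infinite disjoint family of sets outside $\mathcal N$. Hence the Boolean algebra $\mathcal P(J)/\mathcal N$ is finite. Each of its atoms determines a $\mu^+$-complete ultrafilter on $J$, which must be principal. Thus $\mathcal N$ contains a cofinite set, and $m$ is a finite combination of coordinates. By (7), so is $\phi$.

(b) For $a=(a_j)_j$, compose $\phi$ with the map $E^J\to\prod_jA_j$ sending $(r_j)_j$ to $(r_ja_j)_j$. Since $E^J\cong S^{\mu\times J}$, part (a) shows that $\phi(a)=\sum_j\phi(a_j)$, with only finitely many nonzero terms. Choosing $a_j$ with $\phi(a_j)\ne0$ whenever possible shows that $\phi$ is nonzero on only finitely many factors. ∎

The category of morphisms of left $E$-modules is equivalent to the module category of a $2\times2$ triangular matrix ring over $E$. Products and direct limits are computed componentwise. In this category, put
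$$\mathcal C=\{\,f:A\to B\mid\text{every homomorphism }A\to S\text{ factors through }f\,\}.$$
By Lemma 6.1(b), $\mathcal C$ is closed under products.

**The class $\mathcal C$ is covering.** Given $f:A\to B$, choose maps $g_j:A\to S$, for $j\in J$, whose classes form a $k$-basis of the cokernel of $\operatorname{Hom}_E(f,S)$. Then
$$f'=(f,(g_j)_j):A\to B\oplus S^J$$
belongs to $\mathcal C$. We show that $(1_A,\mathrm{pr}_B):f'\to f$ is a cover.

Let $(a,b):f_0\to f$ be a morphism with $f_0\in\mathcal C$. For each $j$, choose $b_j$ with $g_ja=b_jf_0$. Then $(a,(b,(b_j)_j))$ lifts $(a,b)$ to $f'$. So we have a precover.

An endomorphism of $f'$ over $f$ has the form $(1_A,1+h)$, where $h:B\oplus S^J\to S^J$ satisfies $hf'=0$. By Lemma 6.1(a), each coordinate of $h$ is the sum of a map $h_0:B\to S$ and a finite combination $\sum_jc_j\mathrm{pr}_j$. The equation $h_0f+\sum_jc_jg_j=0$ forces every $c_j$ to vanish. Thus $h$ vanishes on $S^J$. As an endomorphism of $B\oplus S^J$, it has square zero, so $1+h$ is invertible.

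**The class $\mathcal C$ is not closed under countable direct limits.** The split inclusions $S^n\to S^\omega$ belong to $\mathcal C$. Their direct limit is the inclusion $S^{(\omega)}\to S^\omega$. By Lemma 6.1(a), the summation map $S^{(\omega)}\to S$ does not extend to $S^\omega$, so this limit is not in $\mathcal C$.

Hence (3) fails, and Theorem C is proved. ∎
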